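\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{exmpl}[thrm]{Example}
\newtheorem{prob}[thrm]{Problem}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\m}{\mathfrak m}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\title{The Realization Problem for Radicals of Homotopy Lie Algebras:
Products, Ideals and Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rational homotopy Lie algebra $L_X$ of a simply connected space $X$ of
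finite type and finite Lusternik-Schnirelmann category has a
finite-dimensional radical. We show that not every finite-dimensional graded
Lie algebra arises in this way. Let $H_r$ be the Heisenberg algebra with $r$
generators of degree $1$, $r$ generators of degree $2$ and a center of degree
$3$. We prove three things.
(1) The $5$-dimensional algebra $H_2$ is not the radical of any such $L_X$,
whereas every graded Lie algebra of dimension at most $4$ is the radical for
some finite complex.
(2) $H_r$ is an ideal of some such $L_X$ if and only if $r\le 2$. For
$r\ge 3$, no product $H_r\times N$ is the homotopy Lie algebra of a space of
finite category.
(3) A finite-dimensional graded Lie algebra whose even part acts on its odd
part by multiples of one operator is the radical for some finite complex.
Thus there are restrictions on the bracket of a radical, but none on its
dimensions in the various degrees.
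\end{abstract}

\noindent{\bf AMS Classification numbers}\quad Primary: 55P62, 55M30.
Secondary: 55Q15, 17B70.

\smallskip
\noindent{\bf Keywords:}\quad Lusternik-Schnirelmann category, homotopy Lie
algebra, radical, Sullivan model, fiberwise join

\section{Introduction}

This paper is concerned with the Whitehead products that can occur in a space
of finite Lusternik-Schnirelmann category. For a simply connected space $X$,
these products make $L_X=\pi_*(\Omega X)\otimes\QQ$ into a positively graded
Lie algebra. Quillen proved that every such Lie algebra occurs \cite{Q}.
If the rational category $\cat_0(X)$ is finite, however, $L_X$ is strongly
constrained. The radical $\rad L_X$ is the sum of the solvable ideals of
$L_X$. F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas proved that, for $X$
of finite type and finite category, the radical is finite-dimensional and its
even part has dimension at most $\cat_0(X)$ \cite{FHJLT}.

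It is then natural to ask which Lie algebras are radicals. If $X$ is
rationally elliptic, then $L_X$ is its own radical, and its dimensions in the
various degrees satisfy the arithmetic condition of Friedlander and Halperin
\cite{FrH}. In particular its odd part is no larger than its even part
\cite{H}. F\'elix conjectured that this inequality holds for the radical of
every space of finite category. Simoncini proved some cases of the conjecture
and gave a counterexample to the general statement \cite{Si}. To our knowledge
this left no restriction on radicals other than finite dimension, and left
open the following converse to the theorem of \cite{FHJLT}.

\begin{quote}
Is every finite-dimensional graded Lie algebra the radical of $L_X$ for some
space $X$ of finite category?
\end{quote}

We show that the answer is no, and that the least dimension of a
counterexample is five. The obstruction comes from the action of the even part
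on the odd part. Roughly, if a central element $b$ of odd degree is a bracket
in several independent ways inside a direct factor of $L_X$, then the higher
Whitehead powers of $b$ are forced to vanish. Thus $b$ extends to a map from
an Eilenberg-MacLane space, and the category is infinite.

The paper is arranged as follows. Notation and the results that we quote are
collected in \S 2. In \S 3 we prove our main result, the Direct Factor
Theorem, which concerns Heisenberg algebras that split off $L_X$. It is
applied in \S 4 to subalgebras, ideals and radicals. In \S 5 we construct
elliptic spaces which show that the theorem is sharp. In \S 6 we use fiberwise
joins to realize a large class of Lie algebras as radicals of finite
complexes. In \S 7 the positive and negative results are put together, and we
give an example and some problems.

Two comments should be made on scope and on methods. First, we have not found
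the question above printed in these words. We answer it, but we do not
classify all radicals. Second, the main outside ingredient is the mapping
theorem of F\'elix and Halperin \cite{FH}. Normalizing a perturbed
differential one word length at a time is a standard device (compare
\cite{HS}), as is the fiberwise join \cite{G}. Adjoining generators to a model
in order to make it elliptic is the approach taken by Jessup and Murillo to a
conjecture of Anick \cite{JM}. Here we must do so while keeping the given Lie
algebra an ideal.

\section{Preliminaries}

This section fixes our conventions. Our general reference is \cite{FHT}.

Spaces are simply connected and have rational homology of finite type. Vector
spaces are over $\QQ$. Lie algebras are graded, of finite type and
concentrated in positive degrees, and subalgebras and ideals are graded. The
degree of $a$ is $|a|$. Every finite-dimensional Lie algebra is nilpotent, for
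reasons of degree.

Let $(\Lambda V,d)$ be the minimal Sullivan model of $X$, so that
$V=V^{\ge2}$. We write $d=d_2+d_3+\cdots$, where $d_k$ is the derivation with
$d_kV\subseteq\Lambda^kV$. The space $V^{j+1}$ is dual to $(L_X)_j$, and $d_2$
is dual to the bracket \cite[\S 21]{FHT}. In other words, $(\Lambda V,d_2)$ is
the cochain algebra $C^*(L_X)$. The formula for $d_2$ does not change if we
add decomposable elements to the generators. If $c\in L_X$ and $\iota_c$ is
the derivation of $\Lambda V$ which extends the functional $c$, then $c$ is
central if and only if $\iota_cd_2V=0$.

We shall use two known results.
\begin{enumerate}
\item[(M)] (Mapping Theorem, \cite{FH}, \cite[\S 29]{FHT}.) If there is a
surjective morphism from the minimal model of $X$ to that of $Y$, then
$\cat_0(Y)\le\cat_0(X)$. In particular $\cat_0(X)=\infty$ if the model of $X$
maps onto $(\QQ[y],0)$ with $|y|$ even.
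\item[(F)] (Finiteness Criterion, \cite{H}, \cite[\S 32]{FHT}.) Let
$(\Lambda V,d)$ be minimal with $\dim V<\infty$. For $v\in V^{\od}$, call the
component of $dv$ in $\Lambda V^{\ev}$ its {\it pure part}. Then
$H(\Lambda V,d)$ is finite-dimensional if and only if the pure parts generate
an ideal of finite codimension in $\Lambda V^{\ev}$. In that case
$(\Lambda V,d)$ is the model of a finite complex, and both are called
{\it elliptic}.
\end{enumerate}

\begin{defn}\label{def:heis}
A {\it Heisenberg algebra of rank $r\ge1$} is a Lie algebra $H$ with a basis
$$
a_1,\dots,a_r,\quad u_1,\dots,u_r,\quad b,
$$
where the $a_i$ and $b$ have odd degree, the $u_i$ have even degree, and the
only nonzero brackets of basis elements are $[u_i,a_i]=-[a_i,u_i]=b$. We
write $n(H)$ for the least degree of a basis element, and say that $H$ is
{\it balanced} if $|b|\le 3n(H)$. We denote by $H_r$ the balanced Heisenberg
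algebra with $|a_i|=1$, $|u_i|=2$ and $|b|=3$.
\end{defn}

Thus, in this paper, the center of a Heisenberg algebra always has odd degree.
With suitable signs for the generators $x_i,w_i,y$ dual to $a_i,u_i,b$, we
have
$$
C^*(H)=E\otimes\QQ[y],\qquad E=\Lambda(x_1,\dots,x_r,w_1,\dots,w_r),
$$
$$
d_2x_i=d_2w_i=0,\qquad d_2y=\eta=w_1x_1+\cdots+w_rx_r .
$$
Here the $x_i$ and $y$ have even degree and the $w_i$ have odd degree.

\section{The Direct Factor Theorem}

In this section we assume that $L_X=H\times N$, where $H$ is a Heisenberg
algebra of rank $r$, not necessarily balanced, and $N$ is arbitrary. The
minimal model of $X$ then has the form
$$
\Lambda V=E\otimes\QQ[y]\otimes\Lambda W,\qquad d_2=\eta\,\partial_y+d_W .
$$
Here $\partial_y=\partial/\partial y$, and $d_W$ is the derivation which
vanishes on $E\otimes\QQ[y]$ and restricts to the differential of
$C^*(N)=\Lambda W$. Nothing is assumed about $d_3,d_4,\dots$.

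Multiplication by $\eta$ makes $E$ into the Koszul complex of the regular
sequence $x_1,\dots,x_r$. Its kernel is therefore
$\eta E\oplus\QQ\, w_1\cdots w_r$. Choose a complement $K$ of $\eta E$ in $E$
which contains $w_1\cdots w_r$ and is homogeneous for both degree and word
length. Then $\eta E=\eta K$, since $\eta^2=0$, and
\begin{equation}\label{eq:koszul}
\{g\in K\mid \eta g=0\}=\QQ\, w_1\cdots w_r .
\end{equation}
Put $\mathcal K=K\otimes\QQ[y]\otimes\Lambda W$, so that
$\Lambda V=\mathcal K\oplus\eta\mathcal K$. The subspace $\mathcal K$ is
stable under $\partial_y$, under $d_W$ and under multiplication by
$\Lambda W$.

Our first step is to put the higher terms of the differential into a normal
form.

\begin{lem}\label{lem:normal}
After adding decomposable elements to the generators in $W$, we may assume
that $d_kW\subseteq\mathcal K$ for all $k\ge3$.
\end{lem}

\begin{proof}
We treat the elements $z$ of a homogeneous basis of $W$ in order of increasing
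degree. Since $dz$ involves only generators of degree less than $|z|$, later
changes do not affect earlier ones.

Suppose that $k\ge3$ and that $d_jz\in\mathcal K$ for $3\le j<k$. Write
$d_kz=\kappa+\eta\psi$ with $\kappa,\psi\in\mathcal K$. Let
$\Psi\in y\mathcal K$ be the element with $\partial_y\Psi=\psi$. It has degree
$|z|$ and word length $k-1\ge2$. Hence $d\Psi\in\Lambda^{\ge k}V$, and its
component of word length $k$ is
$$
d_2\Psi=\eta\psi+d_W\Psi .
$$
Replace $z$ by $z-\Psi$. The components of $dz$ of word length less than $k$
are unchanged, and the component of word length $k$ becomes
$\kappa-d_W\Psi\in\mathcal K$. Word length is bounded in each degree, so after
finitely many steps $z$ has the required property.
\end{proof}

\begin{thrm}\label{thrm:DFT}
Let $X$ be a space with $\cat_0(X)<\infty$, and suppose that
$L_X=H\times N$, where $H$ is a Heisenberg algebra of rank $r$. Then
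\begin{enumerate}
\item $r\le2$;
\item if $r=2$, then $N$ has a nonzero central element of degree
$|u_1|+|u_2|+k(|b|+1)$ for some $k\ge1$.
\end{enumerate}
\end{thrm}

\begin{proof}
We may assume that $r\ge2$ and that the generators are as in
Lemma~\ref{lem:normal}. Define the {\it weight} of a monomial to be the number
of its factors other than $y$, counted with multiplicity. Both $\mathcal K$
and $\eta\mathcal K$ are homogeneous for weight. Call a monomial {\it light}
if it has word length at least $3$ and weight at most $2$. Every light
monomial is divisible by $y$. The elements $dx_i$, $dw_i$ and $dy$ are
decomposable of degree at most $|y|+1$. Hence they do not involve $y$, and
they contain no light monomials.

Suppose first that no light monomial occurs in $dW$. Then every monomial in
$dV$ has weight at least $2$. Setting all generators other than $y$ equal to
zero gives a surjective morphism $(\Lambda V,d)\to(\QQ[y],0)$. This
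contradicts (M).

So light monomials occur in $dW$. Let $\ell\ge3$ be the least word length of
such a monomial, and for $z\in W$ let $\varphi(z)$ be the part of $d_\ell z$
of weight at most $2$. Then $\varphi(z)\in y\mathcal K$, and $\varphi$ is not
identically zero. For $3\le k<\ell$, every monomial in $d_kV$ has weight at
least $3$, so the derivation $d_k$ raises weight by at least $2$.

For $z\in W$, the component of $d^2z=0$ of word length $\ell+1$ is
\begin{equation}\label{eq:main}
\eta\,\partial_y(d_\ell z)+d_W(d_\ell z)+d_\ell(d_2z)
=-\sum_{\substack{i+k=\ell+2\\ 3\le i,k<\ell}}d_id_kz .
\end{equation}
Every monomial on the right has weight at least $5$. The second term on the
left lies in $\mathcal K$. So does the third, because $d_2z\in\Lambda^2W$ and
$d_\ell W\subseteq\mathcal K$. Project (\ref{eq:main}) to $\eta\mathcal K$
along $\mathcal K$, and keep the part of weight at most $4$. Since
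$\eta\,\partial_y$ raises weight by exactly $2$, we obtain
$$
\eta\,\partial_y\varphi(z)=0 .
$$
By (\ref{eq:koszul}), $\partial_y\varphi(z)$ lies in
$w_1\cdots w_r\cdot\QQ[y]\otimes\Lambda W$. As $\varphi(z)$ is divisible by
$y$, it follows that
\begin{equation}\label{eq:phi}
\varphi(z)\in w_1\cdots w_r\cdot y\QQ[y]\otimes\Lambda W .
\end{equation}
But $\varphi(z)$ has weight at most $2$ and is nonzero for some $z$. Therefore
$r\le2$, which is (1).

Now let $r=2$ and put $\mu=w_1w_2y^{\ell-2}$. By (\ref{eq:phi}) we have
$\varphi(z)=c(z)\mu$ for a nonzero functional $c$ on $W$. It is supported in
degree $|\mu|-1$, and so it is an element of $N$ of degree
$$
|\mu|-2=|u_1|+|u_2|+(\ell-2)(|b|+1).
$$
Consider the component of (\ref{eq:main}) in the span of the monomials
$\mu z'$, $z'\in W$. These have weight $3$, so the right side contributes
nothing. Each monomial in the first term on the left contains some $x_i$, and
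each monomial in the second contains at least two factors from $W$. These
terms contribute nothing either. The third term contributes
$\mu\cdot\iota_cd_2z$. Hence $\iota_cd_2z=0$ for all $z\in W$, and $c$ is
central in $N$. This proves (2).
\end{proof}

\section{Applications of the Direct Factor Theorem}

An ideal of $L_X$ need not be a direct factor. In this section we show that a
balanced Heisenberg ideal becomes one when we pass to a suitable quotient of
the model. This leads to our restrictions on radicals.

\subsection{Subalgebras}

\begin{cor}\label{cor:sub}
Let $\cat_0(X)<\infty$ and let $H\subseteq L_X$ be a balanced Heisenberg
subalgebra of rank $r$. Suppose that $H$ commutes with every element of $L_X$
of degree greater than $|b|$. Then
\begin{enumerate}
\item $r\le2$;
\item if $r=2$, then $\rad L_X$ has a nonzero element of degree greater than
$|b|+n(H)$.
\end{enumerate}
\end{cor}

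\begin{proof}
Write $n=n(H)$ and $N=(L_X)_{>|b|}$. Then $L'=H\oplus N$ is a subalgebra of
$L_X$ isomorphic to $H\times N$. Let $(\Lambda V,d)$ be the minimal model of
$X$, and let $V_0\subseteq V$ be the annihilator of $L'$. We claim that $V_0$
generates a differential ideal.

Let $v\in V_0$ be homogeneous and nonzero. Then $|v|\le|b|+1$, so
$|dv|\le 3n+2$. The space $V/V_0$ is concentrated in degrees at least $n+1$.
Hence the image of $dv$ in $\Lambda(V/V_0)$ has no terms of word length $3$ or
more. Its quadratic term vanishes because $L'$ is a subalgebra. This proves
the claim.

Thus $\Lambda(V/V_0)$ is the minimal model of a space $Y$ with $L_Y=H\times N$,
and $\cat_0(Y)<\infty$ by (M). Theorem~\ref{thrm:DFT} gives (1). If $r=2$, it
also gives a nonzero central element of $N$ of degree greater than $|b|+n$.
Since $N$ is an ideal of $L_X$, its center is an abelian ideal of $L_X$, and
so lies in the radical.
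\end{proof}

\subsection{Ideals and Radicals}

\begin{cor}\label{cor:ideal}
Let $R$ be a Lie algebra which contains a balanced Heisenberg algebra $H$ of
rank $r$, and suppose that $R_j=0$ for $j>|b|+n(H)$. Let $X$ be any space with
$\cat_0(X)<\infty$.
\begin{enumerate}
\item If $r\ge3$, then $R$ is not isomorphic to an ideal of $L_X$.
\item If $r\ge2$, then $R$ is not isomorphic to $\rad L_X$.
\end{enumerate}
\end{cor}

\begin{proof}
If $R$ is an ideal of $L_X$, then
$[H,(L_X)_{>|b|}]\subseteq R_{>|b|+n(H)}=0$. Both statements now follow from
Corollary~\ref{cor:sub}.
\end{proof}

Taking $H=H_2$ answers the question in \S 1.

\begin{cor}\label{cor:answer}
The $5$-dimensional Lie algebra $H_2$ is not the radical of the homotopy Lie
algebra of any space of finite rational category. The same is true of every
Lie algebra which contains $H_2$ and is concentrated in degrees at most $4$.
\end{cor}

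\section{Elliptic Spaces}

We next show that rank $2$ does occur in Theorem~\ref{thrm:DFT}. We need a way
to add relations to a model in which $y$ is not a cocycle.

\begin{lem}\label{lem:kill}
Let $(\Lambda V,d)$ be a minimal Sullivan algebra with $\dim V<\infty$, whose
even generators are $y$ and cocycles $x_1,\dots,x_r$. Let $Y$ be a nonzero
scalar multiple of a positive power of $y$, and suppose that
$dY=\sum\sigma_ix_i$, where $\sigma_i$ is a cocycle of degree $|Y|+1-|x_i|$.
For each multi-index $\alpha=(\alpha_1,\dots,\alpha_r)$ with
$k(\alpha):=3-\sum\alpha_i\ge0$, adjoin a generator $v_\alpha$ of odd degree
with
$$
dv_\alpha=x^\alpha Y^{k(\alpha)}+k(\alpha)\sum_i\sigma_iv_{\alpha+e_i}.
$$
Here $e_i$ is the $i$th unit vector, and the sum is omitted if $k(\alpha)=0$.
The result is an elliptic minimal Sullivan algebra.
\end{lem}

\begin{proof}
Write $k=k(\alpha)$. The $\sigma_i$ are cocycles of odd degree, so
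$$
d^2v_\alpha
=k\sum_i\sigma_ix^{\alpha+e_i}Y^{k-1}-k\sum_i\sigma_i\,dv_{\alpha+e_i}
=-k(k-1)\sum_{i,j}\sigma_i\sigma_jv_{\alpha+e_i+e_j}=0 .
$$
The new differentials are decomposable, and their pure parts include
$x_1^3,\dots,x_r^3$ and $Y^3$. Now apply (F).
\end{proof}

\begin{thrm}\label{thrm:ranktwo}
Let $H$ be any Heisenberg algebra of rank $2$. There is an elliptic finite
complex $X$ with $L_X\cong H\times N$, where $N$ is abelian and is
concentrated in even degrees.
\end{thrm}

\begin{proof}
The element $w_1w_2y$ is a cocycle in $C^*(H)$, since $w_1w_2\eta=0$. Adjoin a
generator $z$ of odd degree with $dz=w_1w_2y$, and put
$$
\sigma_1=w_1y^2+2x_2z,\qquad \sigma_2=w_2y^2-2x_1z,\qquad Y=\tfrac13y^3 .
$$
We have $d(w_1y^2)=-2x_2w_1w_2y$ and $d(w_2y^2)=2x_1w_1w_2y$. Hence $\sigma_1$
and $\sigma_2$ are cocycles. Moreover
$$
\sigma_1x_1+\sigma_2x_2=y^2\eta=dY .
$$
Lemma~\ref{lem:kill} now gives an elliptic model. The $\sigma_i$ are
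decomposable, so $dz$ and all the $dv_\alpha$ lie in word length at least $3$.
Thus $d_2$ vanishes on all the new generators, and the homotopy Lie algebra is
as stated.
\end{proof}

\begin{rem}
In this example the central element found in the proof of
Theorem~\ref{thrm:DFT}(2) is the one dual to $z$.
\end{rem}

\section{Fibrations and Joins}

In this section we construct finite complexes with prescribed radical. Let $R$
be a finite-dimensional Lie algebra and write $C^*(R)=(\Lambda V,d)$. Let
$P=\Lambda V^{\ev}$, a polynomial ring, and let $\m$ be its augmentation
ideal.

\begin{defn}
An {\it admissible extension} for $R$ is a Sullivan algebra
$(\Lambda V\otimes\Lambda Z,d)$ which extends $C^*(R)$ and satisfies the
following conditions:
\begin{enumerate}
\item[(a)] $Z$ is finite-dimensional and is concentrated in odd degrees
$\ge3$;
\item[(b)] $dZ\subseteq\Lambda^{\ge2}V\otimes\Lambda Z$;
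\item[(c)] the pure parts of $dZ$ generate an ideal of finite codimension
in $P$.
\end{enumerate}
\end{defn}

We denote by $\rho(R)$ the dimension of the image of the adjoint action
$R_{\ev}\to\operatorname{End}(R_{\od})$. For a Heisenberg algebra this is the
rank.

\begin{lem}\label{lem:adm}
If $\rho(R)\le1$, then $R$ has an admissible extension.
\end{lem}

\begin{proof}
The restriction of $d$ to $V^{\ev}$ is dual to the action of $R_{\ev}$ on
$R_{\od}$. Hence $df=w\cdot Df$ for all $f\in P$, where $w\in V^{\od}$ and $D$
is a homogeneous derivation of $P$ which preserves $V^{\ev}$ and lowers
degree. If $\rho(R)=0$ we take $w=0$ and $D=0$. Otherwise $Dx\ne0$ for some
$x\in V^{\ev}$, and $0=d^2x=dw\cdot Dx$. In both cases $dw=0$.

We first find homogeneous elements $f_1,\dots,f_s\in\m^2$ which generate an
ideal of finite codimension and satisfy
\begin{equation}\label{eq:chain}
Df_j\in\m\cdot(f_1,\dots,f_{j-1})\qquad(1\le j\le s).
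\end{equation}
We use induction on $\dim V^{\ev}$, starting with the empty sequence when
$P=\QQ$. Write $P=P'[x]$, where $x$ is a generator of largest degree, and let
$\m'$ be the augmentation ideal of $P'$. Then $DP'\subseteq P'$ and
$Dx\in\m'$. Take a sequence of the required kind for $P'$. The ideal
$I\subseteq P'$ that it generates is stable under $D$.

Choose homogeneous elements $\mu_1,\dots,\mu_t$ of $P'$ which represent a
basis of the associated graded space of $P'/I$ for the $\m'$-adic filtration.
Order them by decreasing filtration and, within each layer, by increasing
degree, ending with $\mu_t=1$. Then both $D\mu_i$ and $\m'\mu_i$ lie in
$I+\QQ\mu_1+\cdots+\QQ\mu_{i-1}$. Put $g_i=\mu_ix^{2i}\in\m^2$. We have
$$
Dg_i=(D\mu_i)\,x^{2i}+2i\,\mu_i(Dx)\,x^{2i-1}
\ \in\ x\cdot(I,g_1,\dots,g_{i-1}),
$$
and $g_t=x^{2t}$. Appending $g_1,\dots,g_t$ to the sequence for $P'$ completes
the induction.

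By (\ref{eq:chain}) we can write $Df_j=\sum_{i<j}p_{ji}f_i$ with homogeneous
$p_{ji}\in\m$. Let $Z$ have a basis $z_1,\dots,z_s$ with $|z_j|=|f_j|-1$, and
set
$$
dz_j=f_j+w\sum_{i<j}p_{ji}z_i .
$$
Since $dw=0$ and $w^2=0$, we get $d^2z_j=w\,(Df_j-\sum p_{ji}f_i)=0$.
Conditions (a), (b) and (c) hold by construction.
\end{proof}

Now we pass from algebra to spaces.

\begin{thrm}\label{thrm:join}
If $R$ has an admissible extension, then there is a finite complex $X$ with
$L_X\cong R\times\LL$, where $\LL$ is a free Lie algebra on at least two
generators. In particular $\rad L_X\cong R$.
\end{thrm}

\begin{proof}
By adding cocycle generators we may assume that $\dim Z\ge2$. The extension is
the model of a fibration of rational spaces
$$
F\longrightarrow T\longrightarrow B
$$
with $L_B=R$. By (b) the model of $F$ is $(\Lambda Z,0)$, so $F$ is a finite
product of spaces $K(\QQ,j)$ with $j$ odd. By (c) and (F), the space $T$ has
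finite-dimensional rational homology.

Let $S$ be a finite wedge of rational spheres, and let $g:S\to B$ be a map
whose restrictions to the spheres form a basis of $\pi_*(B)$. We claim that
the pullback $g^*T\to S$ is fiber homotopy trivial. The space $S$ has the
model $(H^*(S;\QQ),0)$, in which all products of elements of positive degree
vanish. A representative $\Lambda V\to H^*(S;\QQ)$ of $g$ therefore kills
$\Lambda^{\ge2}V$. By (b), the model of the pullback is
$(H^*(S;\QQ)\otimes\Lambda Z,0)$. The classes of a basis of $Z$ define a map
$g^*T\to F$ which is an equivalence on the fiber, and the claim follows.

Let $X\to B$ be the fiberwise join of $T\to B$ with itself. Thus $X$ is the
homotopy pushout of
$$
T\longleftarrow T\times_BT\longrightarrow T .
$$
The middle space fibers over $T$ with fiber $F$. Hence all three spaces, and
therefore $X$, have finite-dimensional rational homology. The fiber of
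$X\to B$ is $F*F\simeq\Sigma(F\wedge F)$, a wedge of at least two simply
connected rational spheres. It follows that $X$ is simply connected and has
the rational homotopy type of a finite complex, and that $\LL=L_{F*F}$ is free
on at least two generators.

Fiberwise joins commute with pullbacks, so $g^*X\simeq S\times(F*F)$ over $S$.
In particular $g$ lifts to $X$, and there is an exact sequence of Lie algebras
$$
0\longrightarrow\LL\longrightarrow L_X\longrightarrow R\longrightarrow0 .
$$
Let $C$ be the centralizer of $\LL$ in $L_X$. The map $S\times(F*F)\to X$
shows that $C$ maps onto $R$. Also $C\cap\LL=0$, because $\LL$ has trivial
center. Therefore $L_X=C\times\LL$ and $C\cong R$.

Finally, subalgebras of $\LL$ are free. An abelian ideal of $\LL$ thus has
dimension at most one, so it is central for reasons of degree, and hence zero.
It follows that $\LL$ has no nonzero solvable ideal. Since $R$ is nilpotent,
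$\rad L_X=C$.
\end{proof}

\begin{cor}\label{cor:real}
A finite-dimensional Lie algebra $R$ is isomorphic to $\rad L_X$ for some
finite complex $X$ in each of the following cases:
\begin{enumerate}
\item $R$ is a subalgebra of a finite product of finite-dimensional Lie
algebras with $\rho\le1$;
\item $[R_{\ev},R_{\od}]=0$;
\item $\dim R\le4$.
\end{enumerate}
\end{cor}

\begin{proof}
A tensor product of admissible extensions is admissible for the product of the
Lie algebras. If $R\subseteq R'$, then base change along the surjection
$C^*(R')\to C^*(R)$ takes an admissible extension for $R'$ to one for $R$.
Hence (1) follows from Lemma~\ref{lem:adm} and Theorem~\ref{thrm:join}. In
case (2) we have $\rho(R)=0$. In case (3), either $\dim R_{\ev}\le1$ or
$\dim R_{\od}\le2$. The endomorphisms of positive degree of a graded space of
dimension at most $2$ span a space of dimension at most $1$. So $\rho(R)\le1$
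in either event.
\end{proof}

\begin{rem}
By Corollary~\ref{cor:real}(2), every finite-dimensional abelian Lie algebra
is the radical for a finite complex. That F\'elix's inequality can fail is due
to Simoncini \cite{Si}. The corollary shows that no other condition involving
only the numbers $\dim R_j$ can replace it.
\end{rem}

\section{Further Results and Problems}

We first record the cases in which our positive and negative results meet. We
then give an example concerning the hypotheses of \S 4, and end with three
problems.

\begin{prop}
The least dimension of a Lie algebra which is not the radical for any space of
finite rational category is $5$. The same is true for finite complexes.
\end{prop}

\begin{proof}
Combine Corollaries \ref{cor:answer} and \ref{cor:real}(3).
\end{proof}

\begin{prop}\label{prop:tri}
Let $H$ be a balanced Heisenberg algebra of rank $r$. Let $X$ range either
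over all spaces of finite rational category or over all finite complexes. Then
\begin{enumerate}
\item $H$ is the radical of some $L_X$ if and only if $r=1$;
\item $H$ is an ideal of some $L_X$ if and only if $r\le2$;
\item $H$ is a direct factor of some $L_X$ if and only if $r\le2$.
\end{enumerate}
Statement (3) also holds when $H$ is not balanced.
\end{prop}

\begin{proof}
Necessity follows from Corollary~\ref{cor:ideal} and Theorem~\ref{thrm:DFT}.
Sufficiency follows from Lemma~\ref{lem:adm} and Theorem~\ref{thrm:join} when
$r=1$, and from Theorem~\ref{thrm:ranktwo} when $r=2$.
\end{proof}

Some vanishing hypothesis on $R$ is needed in Corollary~\ref{cor:ideal}.

\begin{exmpl}
Let $H$ be a Heisenberg algebra of any rank. Apply Lemma~\ref{lem:kill} to
$C^*(H)$ with $Y=y$ and $\sigma_i=w_i$. We obtain an elliptic complex $X$ with
$d_2v_\alpha=k(\alpha)\sum_iw_iv_{\alpha+e_i}$. Thus $L_X=\rad L_X$ is a
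semidirect product of $H$ with an abelian ideal on which the $u_i$ act
nontrivially. So every Heisenberg algebra is a retract of a radical. In
particular, the class of radicals is closed neither under subalgebras nor
under quotients.
\end{exmpl}

\begin{prob}
Characterize the Lie algebras which are radicals. Is the existence of an
admissible extension necessary as well as sufficient? By
Proposition~\ref{prop:tri}(1) and Lemma~\ref{lem:adm}, it is necessary for
balanced Heisenberg algebras.
\end{prob}

\begin{prob}
Do parts (1) and (2) of Proposition~\ref{prop:tri} hold when $H$ is not
balanced? We used that hypothesis only to construct the quotient model in
Corollary~\ref{cor:sub}.
\end{prob}

\begin{prob}
Is the radical of a space of finite rational category always the radical of a
finite complex?
\end{prob}

\end{document}
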